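\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kmin}{\mathcal{K}_{a}^{\min}}
\newcommand{\lmin}{\lambda_{\min}}

\begin{document}

\title{Marginal density expansions for diffusions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deuschel, Friz, Jacquier and Violante obtained, under a non-focality condition, a small noise expansion for the density of the first $l$ coordinates of a hypoelliptic diffusion. We give a short proof of their theorem under the same hypotheses. The implicit function theorem turns non-focality into a quadratic inequality for controls, and the Bou\'e--Dupuis formula turns this inequality into the one exponential moment bound that is needed. No second variation, large deviation principle, tail estimate for Taylor remainders or rough path theory is used. The argument gives the expansion to all orders, and it does not need a smooth energy when there are several minimizers.
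\end{abstract}

\section{Introduction}

Let $X^{\eps}$ be the $d$-dimensional diffusion defined by the It\^o equation
\begin{equation}
dX_t^{\eps}=b(\eps,X_t^{\eps})\,dt+\eps\,\sigma(X_t^{\eps})\,dW_t,\qquad X_0^{\eps}=x_0^{\eps},  \label{sde}
\end{equation}
and let $Y^{\eps}=\Pi_l X^{\eps}$ consist of its first $l$ coordinates, $1\le l\le d$. The main theorem of Deuschel, Friz, Jacquier and Violante \cite{DFJV} states that the density of $Y_T^{\eps}$ at a fixed point $a\in\R^l$ satisfies
\begin{equation}
f^{\eps}(a,T)=e^{-c_1/\eps^2}e^{c_2/\eps}\eps^{-l}\,(c_0+O(\eps))\quad\text{as }\eps\downarrow0,  \label{intro}
\end{equation}
where $c_0>0$ and $c_1,c_2$ are computed from a deterministic control problem. The hypotheses are a weak H\"ormander condition at the starting point and three conditions on the control problem: its minimizers are finite in number, have invertible deterministic Malliavin matrix, and are \textit{non-focal}. The purpose of this paper is to prove this theorem more simply (theorem \ref{main} below).

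Probabilistic proofs of (\ref{intro}) shift the Brownian motion by a minimizer. The shift produces an exponential weight, and the main difficulty is to bound this weight in some $L^r$, $r>1$, uniformly in $\eps$. The proof in \cite{DFJV} follows Ben Arous \cite{BA1,BA2}, who built on work of Azencott \cite{Az} and Bismut \cite{Bi}. On that route the bound takes four steps:\newline
(i) a study of the second variation of the energy through Jacobi variations, to show that it is positive;\newline
(ii) a large deviation estimate, to discard paths far from the minimizers;\newline
(iii) exponential tail estimates for the remainders of a stochastic Taylor expansion;\newline
(iv) exponential integrability of the second order term of that expansion, deduced from (i).

Bailleul, Mesnager and Norris \cite{BMN} take the same route for heat kernels in short time. Other approaches are due to Kusuoka and Stroock \cite{KS91} and to Takanobu and Watanabe \cite{TW}, the latter based on Watanabe's distributions on Wiener space \cite{Wa}. Inahama and Taniguchi \cite{IT} streamlined \cite{TW} by means of rough paths. They work with a drift of order $\eps^2$, assume the conclusion of (i), and keep versions of (ii)--(iv). They also allow a manifold of minimizers, which we do not.

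We replace (i)--(iv) by two short arguments. The first is deterministic. Non-focality says that a shooting map is locally invertible, so a slightly perturbed control problem has only one critical point near a given minimizer. We choose the perturbation so that this uniqueness yields a quadratic growth inequality, valid for large controls as well as small ones (proposition \ref{growth}). The second argument writes the logarithm of the exponential moment as the expected gain of a random control, and applies the inequality to this control path by path (proposition \ref{expmoment}). Its only estimates are Gronwall's lemma and $L^2$ bounds for It\^o integrals. Large deviations have also been used to bound the inverse Malliavin matrix of the shifted process, see for instance \cite{In}. We avoid this by using H\"ormander's condition only on $[0,\eps^2]$, where the shift has bounded cost (proposition \ref{nondeg}).

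Several ingredients are borrowed. The shift, the Gaussian damping factor in the weight, and Fourier inversion justified by integration by parts are as in \cite{BA1,DFJV}. The variational formula is due to F\"ollmer \cite{Fo} and Bou\'e--Dupuis \cite{BD}. Stochastic control was applied to densities of elliptic diffusions in \cite{FS,MPZ}, among others. Closer to our use of it, Gess, Seong and Tsatsoulis \cite{GST} employ the formula, together with localization and a Fernique theorem, in a Laplace expansion of the $\Phi^4_2$-measure. Our perturbed functional is a variant of the augmented Lagrangian of Hestenes \cite{He}, whose critical points are classically studied by the implicit function theorem \cite[Ch.~2]{Be}. What appears to be new is the direct passage from non-focality to the exponential moment.

From Malliavin calculus we quote three general facts, stated as (M1)--(M3) below. None of them concerns Laplace asymptotics, and no result of \cite{DFJV,BA1,BA2} is used.

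\section{The main result and its proof}

We work under the standing assumptions of \cite{DFJV}. In (\ref{sde}), $W$ is an $m$-dimensional Brownian motion, realized on Wiener space over $[0,T]$. The maps $b:[0,1)\times\R^d\to\R^d$, $\sigma=(\sigma_1,\dots,\sigma_m):\R^d\to\R^{d\times m}$ and $[0,1)\ni\eps\mapsto x_0^{\eps}\in\R^d$ are smooth, and they and all their derivatives are bounded.\footnote{The convergence conditions on $b(\eps,\cdot)$ and $x_0^{\eps}$ that are listed separately in \cite{DFJV} follow from this.} Put $\sigma_0=b(0,\cdot)$, $x_0=x_0^0$ and $\hat x_0=\partial_{\eps}x_0^{\eps}|_{\eps=0}$. The \textit{weak H\"ormander condition} at $x_0$ is
\begin{equation}
\sigma_1,\dots,\sigma_m\text{ and the Lie brackets of length}\ge2\text{ of }\sigma_0,\dots,\sigma_m\text{ span }\R^d\text{ at }x_0.  \tag{H}\label{H}
\end{equation}

Let $H$ be the Cameron--Martin space, with inner product $\langle k,u\rangle=\int_0^T\dot k_t\cdot\dot u_t\,dt$, and write $W(k)=\int_0^T\dot k_t\cdot dW_t$. For $k\in H$ let $\phi(k)$ solve $d\phi=\sigma_0(\phi)\,dt+\sigma(\phi)\,dk$, $\phi_0=x_0$. Set
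\[
\psi(k)=\Pi_l\phi_T(k),\qquad \mathcal{K}_y=\psi^{-1}(y),\qquad \Lambda(y)=\inf\{\tfrac12\|k\|^2:k\in\mathcal{K}_y\}.
\]
The function $\Lambda$ is the \textit{energy}, and $\mathcal{K}_y^{\min}$ is the set of \textit{minimizers}, at which the infimum is attained. The \textit{deterministic Malliavin matrix} is $C(k)=D\phi_T(k)D\phi_T(k)^{*}$.

We use some elementary properties of controlled differential equations. The map $\psi$ is smooth and sequentially weakly continuous; in particular $\mathcal{K}_y^{\min}$ is non-empty whenever $\mathcal{K}_y$ is. Since $\sigma$ is bounded, Gronwall's lemma gives
\begin{equation}
\sup_{t\le T}|\phi_t(k+u)-\phi_t(k)|\le K\|u\|\quad\text{for all }u\in H,  \label{lip}
\end{equation}
with $K$ independent of $u$. (The letter $K$ denotes constants that may change from line to line.) By variation of constants, for $\xi\in\R^l$ the path $D\psi(k)^{*}\xi\in H$ has time derivative $\sigma(x_t)^{\top}p_t$, where
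\begin{equation}
\dot x=\sigma_0(x)+\sigma(x)\dot k,\qquad
\dot p=-\Big(\partial\sigma_0(x)+\sum_{i=1}^m\dot k^i\,\partial\sigma_i(x)\Big)^{\top}p,  \label{adjoint}
\end{equation}
the path $x$ starts at $x_0$, and $p_T=(\xi,0)\in\R^l\times\R^{d-l}$.

Suppose that $h\in\Kmin$ and that $C(h)$ is invertible. Then $D\psi(h)$ is onto, so there is a unique Lagrange multiplier $q=q(h)\in\R^l$ with
\begin{equation}
h=D\psi(h)^{*}q,\qquad\text{that is,}\qquad \dot h_t=\sigma(x_t)^{\top}p_t,  \label{lagrange}
\end{equation}
where $(x,p)$ solves (\ref{adjoint}) with $k=h$ and $\xi=q$. With this control, (\ref{adjoint}) is the Hamiltonian system of
\[
\mathcal{H}(x,p)=p\cdot\sigma_0(x)+\tfrac12|\sigma(x)^{\top}p|^2 .
\]
In particular $h$ is smooth on $[0,T]$. Write $x_T=(a,z_h)$, and let $\pi\mathrm{H}_{0\leftarrow T}$ be the map that sends the data of the Hamiltonian system at time $T$ to the position at time $0$.

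\begin{definition}[Condition (ND) of \cite{DFJV}]
Condition \textrm{(ND)} holds at $a$ if\newline
(i) $\Kmin$ is non-empty and finite;\newline
(ii) $C(h)$ is invertible for each $h\in\Kmin$;\newline
(iii) (non-focality) for each $h\in\Kmin$, the map
\[
\R^{d-l}\times\R^l\ni(z,\xi)\mapsto\pi\mathrm{H}_{0\leftarrow T}\big((a,z),(\xi,0)\big)\in\R^d
\]
has an invertible derivative at $(z_h,q(h))$.
\end{definition}

For $h\in\Kmin$ put $F_t=\sigma_0+\sigma\dot h_t$, so that $\dot x_t=F_t(x_t)$ and $\dot p_t=-\partial F_t(x_t)^{\top}p_t$. Define $\hat Y(h)=\Pi_l\hat X$ by
\begin{equation}
d\hat X_t=\partial F_t(x_t)\hat X_t\,dt+\partial_{\eps}b(0,x_t)\,dt,\qquad\hat X_0=\hat x_0.  \label{hat}
\end{equation}

\begin{theorem}\label{main}
\textbf{(Small noise)} Assume (\ref{H}), and assume \textrm{(ND)} at $a\in\R^l$.

(a) There are $\eps_0>0$ and functions $\rho_h\in C^{\infty}([0,\eps_0])$ with $\rho_h(0)>0$ such that, for $0<\eps\le\eps_0$, $Y_T^{\eps}$ has a continuous density $f^{\eps}(\cdot,T)$ and
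\begin{equation}
f^{\eps}(a,T)=\eps^{-l}e^{-\Lambda(a)/\eps^2}\sum_{h\in\Kmin}e^{q(h)\cdot\hat Y_T(h)/\eps}\rho_h(\eps).  \label{exact}
\end{equation}

(b) If there is only one minimizer, then $\Lambda$ is smooth near $a$. If there are several, assume that $\Lambda$ is smooth near $a$. In either case there is $c_0>0$ such that, as $\eps\downarrow0$,
\[
f^{\eps}(a,T)=e^{-\Lambda(a)/\eps^2}e^{c_2/\eps}\eps^{-l}(c_0+O(\eps)),\qquad
c_2=\max_{h\in\Kmin}\Lambda'(a)\cdot\hat Y_T(h).
\]
\end{theorem}

Part (b) is the theorem of \cite{DFJV}. From now on (\ref{H}) and (ND) are in force. The proof rests on three propositions, which we state here and prove in sections \ref{secgrowth} and \ref{secest}.

A single linear functional is enough to separate the minimizers. Since $H$ is not a finite union of hyperplanes, there is $g\in H$ for which the numbers $\langle g,h\rangle$, $h\in\Kmin$, are at mutual distance at least $5$. Choose smooth functions $\chi_h:\R\to[0,1]$ with bounded derivatives, such that $\sum_h\chi_h=1$ and $\chi_h=1$ within distance $2$ of $\langle g,h\rangle$. Put
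\[
\mathcal{U}_h=\big\{u\in H:|\langle g,h+u-h'\rangle|\ge1\text{ for all }h'\in\Kmin\setminus\{h\}\big\}.
\]
This is a weakly closed neighbourhood of $0$, and $h$ is the only minimizer in $h+\mathcal{U}_h$. When the minimizer is unique, one can take $g=0$, and then $\chi_h=1$ and $\mathcal{U}_h=H$.

\begin{proposition}\label{growth}
For each $h\in\Kmin$ there is $\delta\in(0,\frac12]$ such that, for all $u\in\mathcal{U}_h$,
\begin{equation}
q\cdot(\psi(h+u)-a)-\langle h,u\rangle-\frac{1}{2\delta}|\psi(h+u)-a|^2\le\frac{1-\delta}{2}\|u\|^2.  \label{QG}
\end{equation}
If $h$ is the only minimizer, then $\Lambda$ is smooth near $a$.
\end{proposition}

Next we state what is quoted from Malliavin calculus. As usual, $\D^{n,r}$ is the space of Wiener functionals with $n$ derivatives in $L^r$, and $\D^{\infty}$ is the algebra $\bigcap_{n,r}\D^{n,r}$. A map into $\D^{\infty}$ is called smooth if it is smooth into every $\D^{n,r}$. We write $\lmin$ for the least eigenvalue of a symmetric matrix.

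\medskip
\noindent\textbf{(M1) Differentiability} (\cite[Ch.~V]{IW}, \cite[Sec.~2.2--2.3]{Nu}, with $\eps$ and $t$ regarded as extra state variables). Suppose that the starting point and the coefficients of a stochastic differential equation are smooth in $(\eps,t,x)$ and bounded with all derivatives. Then the solution $X_T$ is a smooth function of $\eps$ with values in $(\D^{\infty})^d$. The Jacobian $J_t$ of the flow and its inverse have moments of all orders, bounded uniformly in $\eps$. If $V_1,\dots,V_m$ are the diffusion vector fields, the Malliavin matrix of $X_T$ is $J_T\Gamma_TJ_T^{\top}$, where
\[
\Gamma_t=\Gamma_t(X)=\sum_{i=1}^m\int_0^t\big(J_s^{-1}V_i(X_s)\big)\big(J_s^{-1}V_i(X_s)\big)^{\top}ds .
\]

\noindent\textbf{(M2) Integration by parts} (\cite[Prop.~2.1.4]{Nu}). Let $U\in(\D^{\infty})^l$ have Malliavin matrix $\gamma$, and let $\lmin(\gamma)^{-1}$ have moments of all orders. For $n\ge1$, $r>1$ and $G\in\D^{n,r}$,
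\[
\big|\E[Ge^{i\zeta\cdot U}]\big|\le K(1+|\zeta|)^{-n}\|G\|_{\D^{n,r}},\qquad\zeta\in\R^l .
\]
Here $K$ depends only on $l,n,r$ and on bounds for finitely many of these moments and of the Sobolev norms of $U$.

\medskip
\noindent\textbf{(M3) Quantitative H\"ormander theorem} (\cite[Thm 2.17]{KS85}). Let $dX=V_0(X)\,dt+\sum_iV_i(X)\circ dW^i$, $X_0=x$, with smooth vector fields that are bounded with all derivatives. For $L\ge1$ put $\mathcal{V}_L=1\wedge\inf_{|\xi|=1}\sum_V(\xi\cdot V(x))^2$. The sum runs over the brackets $V=[V_{j_1},[\dots,[V_{j_n},V_i]\dots]]$ with $n\ge0$, $i\ge1$ and $n+\#\{\nu:j_{\nu}=0\}<L$. Then, for $0<t\le1$ and $N\ge1$,
\[
\PP\big(\lmin(\Gamma_t)\le t^L/N\big)\le K\exp\big(-(\mathcal{V}_L^{L+2}N)^{\mu}/K\big),
\]
where $K,\mu>0$ depend only on $L,d,m$ and on a bound for the $V_j$ and finitely many of their derivatives. Integrating the tail gives $\|\lmin(\Gamma_t)^{-1}\|_{L^r}\le K_r\,t^{-L}\mathcal{V}_L^{-L-2}$ for all $r<\infty$.

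\medskip
Fix $h\in\Kmin$, with its $q$, $(x,p)$, $\hat Y$ and $\delta$. For $0\le\eps\le\frac12$ let $Z^{\eps}$ solve
\[
dZ_t^{\eps}=b(\eps,Z_t^{\eps})\,dt+\sigma(Z_t^{\eps})(dh_t+\eps\,dW_t),\qquad Z_0^{\eps}=x_0^{\eps}.
\]
Thus $Z^0=x$, and for $\eps>0$ the process $Z^{\eps}$ is $X^{\eps}$ evaluated at $W+h/\eps$. Define
\begin{equation}
U^{\eps}=\frac{\Pi_lZ_T^{\eps}-a}{\eps},\qquad
R^{\eps}=\frac{q\cdot U^{\eps}-q\cdot\hat Y_T-W(h)}{\eps}-\frac{|U^{\eps}|^2}{\delta}.  \label{UR}
\end{equation}
Both extend to $\eps=0$ as smooth $\D^{\infty}$-valued functions. Indeed, if $w$ is smooth then so is $(w(\eps)-w(0))/\eps=\int_0^1w'(s\eps)\,ds$, and by (M1) this applies to $U^{\eps}$. The derivative $\partial_{\eps}Z^{\eps}|_{\eps=0}$ solves (\ref{hat}) with the additional term $\sigma(x_t)\,dW_t$, so
\begin{equation}
\xi\cdot U^0=\xi\cdot\hat Y_T+W(D\psi(h)^{*}\xi),\qquad\xi\in\R^l .  \label{U0}
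\end{equation}
By (\ref{lagrange}), the first term of $R^{\eps}$ is therefore $q\cdot(U^{\eps}-U^0)/\eps$, which is smooth for the same reason. We also see from (\ref{U0}) that $U^0$ is Gaussian, with invertible covariance $D\psi(h)D\psi(h)^{*}$.

\begin{proposition}\label{expmoment}
Let $A^{\eps}$ be the event that $\langle g,h\rangle+\eps W(g)$ lies in the support of $\chi_h$. Then
\[
\sup_{0\le\eps\le1/2}\E\big[\mathbf{1}_{A^{\eps}}\,e^{(1+\delta)R^{\eps}}\big]<\infty .
\]
\end{proposition}

\begin{proposition}\label{nondeg}
Let $\gamma^{\eps}$ be the Malliavin matrix of $U^{\eps}$. There is $\eps_0\in(0,\frac12]$ such that
\[
\sup_{0\le\eps\le\eps_0}\E\big[\lmin(\gamma^{\eps})^{-r}\big]<\infty\quad\text{for all }r\ge1 .
\]
\end{proposition}

\begin{proof}[Proof of theorem \ref{main}]
Take one $\eps_0$ that serves for all minimizers. In the first three steps $h$ is fixed, and
\[
G^{\eps}=\chi_h\big(\langle g,h\rangle+\eps W(g)\big)\,e^{R^{\eps}} .
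\]

\textit{Step 1: $\eps\mapsto G^{\eps}$ is smooth into $\D^{n,r}$ for all $n$ and $1<r<1+\delta$.} Take a smooth function $\vartheta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. By the chain rule, $G_N^{\eps}=G^{\eps}\vartheta(R^{\eps}-N)$ is smooth into $\D^{\infty}$. For $N'>N$, each mixed derivative of $G_{N'}^{\eps}-G_N^{\eps}$, in $\eps$ and in Malliavin's sense, is bounded in norm by $\mathbf{1}_{\{R^{\eps}\ge N\}}\mathbf{1}_{A^{\eps}}e^{R^{\eps}}$ times a random variable whose moments are bounded uniformly in $\eps,N,N'$. By proposition \ref{expmoment} and H\"older's inequality, it tends to $0$ in $L^r$ as $N\to\infty$, uniformly in $\eps$ and $N'$. So $(G_N)$ is a Cauchy sequence in $C^j([0,\eps_0];\D^{n,r})$ for every $j$, and its limit is $G$.

\textit{Step 2: the function $\rho_h$.} By (M2) and proposition \ref{nondeg}, for any $S\in\D^{l+1,r}$ the signed measure $\E[S;U^{\eps}\in dy]$ has an integrable Fourier transform. It therefore has the continuous density
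\[
\rho^{\eps}[S](y)=(2\pi)^{-l}\int_{\R^l}e^{-i\zeta\cdot y}\,\E[Se^{i\zeta\cdot U^{\eps}}]\,d\zeta .
\]
Set $\rho_h(\eps)=\rho^{\eps}[G^{\eps}](0)$. By step 1,
\[
\partial_{\eps}^j\,\E[G^{\eps}e^{i\zeta\cdot U^{\eps}}]=\sum_{|\alpha|\le j}\zeta^{\alpha}\,\E[S_{j,\alpha}^{\eps}\,e^{i\zeta\cdot U^{\eps}}],
\]
where each $S_{j,\alpha}^{\eps}$ is a linear combination of products of one factor $\partial_{\eps}^{\nu}G^{\eps}$ with $\eps$-derivatives of components of $U^{\eps}$. These are bounded in $\D^{n,r}$, uniformly in $\eps$, for all $n$ and $1<r<1+\delta$. So (M2) with $n=j+l+1$ bounds the right side by $K(1+|\zeta|)^{-l-1}$. We may differentiate under the integral, and $\rho_h\in C^{\infty}([0,\eps_0])$.

\textit{Step 3: positivity.} For every $N$ we have $G^0=e^{R^0}\ge e^{-N}(R^0+N)$. A non-negative measure with a continuous density has non-negative density everywhere, hence
\[
\rho_h(0)\ge e^{-N}\big(\rho^0[R^0](0)+N\rho^0[1](0)\big).
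\]
Since $\rho^0[1]$ is a Gaussian density, the right side is positive for large $N$.

\textit{Step 4: the shift.} Let $\eps>0$ and let $\varphi$ be continuous with compact support in $\R^l$. As $\frac12\|h\|^2=\Lambda(a)$, the Cameron--Martin formula gives
\[
\E\Big[\varphi\Big(\frac{Y_T^{\eps}-a}{\eps}\Big)\chi_h(\eps W(g))\Big]
=e^{-\Lambda(a)/\eps^2}\,\E\Big[\varphi(U^{\eps})\,\chi_h\big(\langle g,h\rangle+\eps W(g)\big)\,e^{-W(h)/\eps}\Big].
\]
By (\ref{UR}), $-W(h)/\eps=R^{\eps}+q\cdot(\hat Y_T-U^{\eps})/\eps+|U^{\eps}|^2/\delta$. The right side thus equals
\[
e^{-\Lambda(a)/\eps^2}\int_{\R^l}\varphi(y)\,e^{q\cdot(\hat Y_T-y)/\eps+|y|^2/\delta}\,\rho^{\eps}[G^{\eps}](y)\,dy .
\]
Summing over $h$, we obtain a continuous density for $(Y_T^{\eps}-a)/\eps$, which is $y\mapsto\eps^lf^{\eps}(a+\eps y,T)$. Its value at $y=0$ gives (\ref{exact}).

\textit{Step 5: part (b).} The smoothness claim is contained in proposition \ref{growth}. If $\Lambda$ is smooth near $a$, the non-negative function $k\mapsto\frac12\|k\|^2-\Lambda(\psi(k))$ is differentiable at each minimizer $h$ and vanishes there. Hence $h=D\psi(h)^{*}\Lambda'(a)$, so that $q(h)=\Lambda'(a)$. Now (b) follows from (\ref{exact}), with $c_0$ the sum of $\rho_h(0)$ over those $h$ that attain the maximum $c_2$. The other terms are exponentially smaller.
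\end{proof}

\begin{remark}[What the proof gives in addition]
Taylor's formula for $\rho_h$ turns (\ref{exact}) into an expansion to every order in $\eps$, whether or not $\Lambda$ is differentiable at $a$. Of the matrix $C(h)$, only the upper left $l\times l$ block $D\psi(h)D\psi(h)^{*}$ needs to be invertible. Condition (\ref{H}) enters only through proposition \ref{nondeg}.
\end{remark}

\subsection{A corollary in short time}

As in \cite{DFJV}, the short time expansion follows by scaling.

\begin{corollary}
\textbf{(Short time)} Let $dX=b(X)\,dt+\sigma(X)\,dW$, $X_0=x_0$, with smooth coefficients that are bounded with all derivatives. Assume (\ref{H}) and \textrm{(ND)} at $a$, both with $\sigma_0=0$ and $T=1$. Then, for some $c_0>0$, the density of $\Pi_lX_t$ at $a$ is
\[
t^{-l/2}e^{-\Lambda(a)/t}\big(c_0+O(\sqrt t)\big)\quad\text{as }t\downarrow0 .
\]
Here $\sqrt{2\Lambda(a)}$ is the control distance from $x_0$ to $\Pi_l^{-1}(a)$.
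\end{corollary}

\begin{proof}
With $\eps^2=t$, $b(\eps,\cdot)=\eps^2b$ and $x_0^{\eps}=x_0$, the variables $X_t$ and $X_1^{\eps}$ have the same law, and $\hat X=0$ in (\ref{hat}). Apply (\ref{exact}).
\end{proof}

\section{Non-focality and quadratic growth}\label{secgrowth}

This section proves proposition \ref{growth}. Fix $h\in\Kmin$ and $q=q(h)$. For parameters $|\delta|\le\frac12$ and $y\in\R^l$, consider the equations
\begin{equation}
(1-\delta)k+\delta h=D\psi(k)^{*}\xi,\qquad\psi(k)=y-\delta(\xi-q)  \label{crit}
\end{equation}
in the unknown $(k,\xi)\in H\times\R^l$. For $\delta=0$ they are the Lagrange conditions on $\mathcal{K}_y$. For $y=a$ they are solved by $(h,q)$, whatever the value of $\delta$. The next lemma is the only place where non-focality is used.

\begin{lemma}\label{shoot}
There is a neighbourhood $\mathcal{O}$ of $h$ in $H$ such that, for all $(\delta,y)$ near $(0,a)$, the system (\ref{crit}) has exactly one solution with $k\in\mathcal{O}$. This $k=k(\delta,y)$ depends smoothly on $(\delta,y)$, and $k(\delta,a)=h$.
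\end{lemma}

\begin{proof}
Substitute
\begin{equation}
\dot k=(1-\delta)^{-1}\big(\sigma(x)^{\top}p-\delta\dot h\big)  \label{feedback}
\end{equation}
in (\ref{adjoint}), and solve the resulting equation for $(x,p)$ backwards from
\[
x_T=\big(y-\delta(\xi-q),\,z\big),\qquad p_T=(\xi,0).
\]
For $(\delta,y,z,\xi)$ near $(0,a,z_h,q)$, the solution exists on $[0,T]$ and depends smoothly on these parameters. Let $\Sigma(\delta,y,z,\xi)$ be its position at time $0$. Then $\Sigma(0,a,\cdot,\cdot)$ is the map in (ND)(iii). By the implicit function theorem, for $(\delta,y)$ near $(0,a)$ the equation $\Sigma=x_0$ has exactly one solution $(z,\xi)$ in a fixed neighbourhood of $(z_h,q)$, and this solution is smooth in $(\delta,y)$. By the description of $D\psi(k)^{*}$ in (\ref{adjoint}), the control (\ref{feedback}) then solves (\ref{crit}). Call it $k(\delta,y)$; clearly $k(0,a)=h$.

Conversely, let $(k,\xi)$ solve (\ref{crit}) with $k$ close to $h$, and let $z$ consist of the last $d-l$ coordinates of $\phi_T(k)$. Then $z$ is close to $z_h$. Since $D\psi(h)^{*}$ is injective, the first equation in (\ref{crit}) forces $\xi$ to be close to $q$, uniformly in $|\delta|\le\frac12$. That equation also says that $k$ satisfies (\ref{feedback}), and the second one gives the required value of $x_T$. Hence $\Sigma(\delta,y,z,\xi)=x_0$, and $k=k(\delta,y)$. Applied to $(h,q)$, this gives $k(\delta,a)=h$.
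\end{proof}

\begin{proof}[Proof of proposition \ref{growth}]
For $0<\delta\le\frac12$ let
\[
\mathcal{L}_{\delta}(u)=\frac{1-\delta}{2}\|u\|^2+\langle h,u\rangle-q\cdot(\psi(h+u)-a)+\frac{1}{2\delta}|\psi(h+u)-a|^2 .
\]
We must show that $\mathcal{L}_{\delta}\ge0$ on $\mathcal{U}_h$ for some $\delta$. The functional is sequentially weakly lower semicontinuous, and by (\ref{lip}),
\[
\mathcal{L}_{\delta}(u)\ge\frac14\|u\|^2-K\|u\|+\frac{1}{2\delta}|\psi(h+u)-a|^2
\]
with $K$ independent of $\delta$. So it attains its minimum over $\mathcal{U}_h$ at some $u_{\delta}$, and $\mathcal{L}_{\delta}(u_{\delta})\le\mathcal{L}_{\delta}(0)=0$. As $\delta\downarrow0$, it follows in turn that $u_{\delta}$ stays bounded, that $\psi(h+u_{\delta})\to a$, and that
\begin{equation}
\limsup_{\delta\downarrow0}\Big(\frac12\|u_{\delta}\|^2+\langle h,u_{\delta}\rangle\Big)\le0.  \label{limsup}
\end{equation}
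Any weak subsequential limit $u$ therefore lies in $\mathcal{U}_h$ and satisfies $\psi(h+u)=a$ and $\|h+u\|\le\|h\|$. Thus $h+u$ is a minimizer, and so $u=0$. Hence $u_{\delta}\to0$ weakly, and by (\ref{limsup}) also in norm.

For small $\delta$, then, $u_{\delta}$ is interior to $\mathcal{U}_h$ and is a critical point of $\mathcal{L}_{\delta}$. With $k=h+u_{\delta}$ and $\xi=q-(\psi(k)-a)/\delta$, the equation $D\mathcal{L}_{\delta}(u_{\delta})=0$ is exactly (\ref{crit}) with $y=a$. Lemma \ref{shoot} gives $u_{\delta}=0$ for small $\delta$. The minimum of $\mathcal{L}_{\delta}$ is thus $0$, which proves (\ref{QG}).

Now fix such a $\delta$ and suppose that $h$ is the only minimizer, so that $\mathcal{U}_h=H$. For $y$ near $a$ we have $k(0,y)\in\mathcal{K}_y$, so there exists $k\in\mathcal{K}_y^{\min}$, and $\|k\|\le\|k(0,y)\|$. By (\ref{QG}) with $u=k-h$,
\[
\frac{\delta}{2}\|k-h\|^2\le\frac12\|k(0,y)\|^2-\frac12\|h\|^2-q\cdot(y-a)+\frac{|y-a|^2}{2\delta},
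\]
and the right side tends to $0$ as $y\to a$. So for $y$ near $a$ we have $k\in\mathcal{O}$, the map $D\psi(k)$ is onto, and $k$ satisfies the Lagrange conditions on $\mathcal{K}_y$. By lemma \ref{shoot}, $k=k(0,y)$. Hence $\Lambda(y)=\frac12\|k(0,y)\|^2$ is smooth near $a$.
\end{proof}

\section{Uniform estimates for the shifted diffusion}\label{secest}

\subsection{The exponential moment}

We need only the half of the Bou\'e--Dupuis formula \cite{BD} that goes back to F\"ollmer \cite{Fo}, and we recall its proof.

\begin{lemma}\label{follmer}
Let $\Theta$ be a bounded Wiener functional. There are a probability measure $\Q$, equivalent to $\PP$, and an adapted process $v$ with paths in $H$ and $\E_{\Q}\|v\|^2<\infty$, such that $B=W-v$ is a $\Q$-Brownian motion in the filtration of $W$ and
\[
\log\E e^{\Theta}=\E_{\Q}\big[\Theta-\tfrac12\|v\|^2\big].
\]
\end{lemma}

\begin{proof}
Let $d\Q/d\PP=e^{\Theta}/\E e^{\Theta}$. The density process is bounded above and away from zero. By martingale representation it is the stochastic exponential of $\int\dot v\cdot dW$, for an adapted $v$ with $\|v\|$ square integrable under both measures. By Girsanov's theorem $B$ is a $\Q$-Brownian motion. Finally $\Theta-\log\E e^{\Theta}=\int_0^T\dot v\cdot dB+\frac12\|v\|^2$, and we take expectations under $\Q$.
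\end{proof}

\begin{proof}[Proof of proposition \ref{expmoment}]
As $\eps\downarrow0$ we have $\mathbf{1}_{A^{\eps}}\to1$ and $R^{\eps}\to R^0$ in probability, so by Fatou's lemma it is enough to treat $\eps>0$. Fix $\eps\in(0,\frac12]$ and $N\ge1$, and drop the superscript $\eps$ from $Z,R,A$. All constants below are deterministic and independent of $\eps$ and $N$. Apply lemma \ref{follmer} to
\[
\Theta=(1+\delta)\,\mathbf{1}_A\min(R^{+},N),
\]
and put $u=\eps v$, so that $\eps W=u+\eps B$. Then
\[
dZ_t=F_t(Z_t)\,dt+\sigma(Z_t)\,du_t+\big(b(\eps,Z_t)-b(0,Z_t)\big)dt+\eps\,\sigma(Z_t)\,dB_t .
\]
The random path $\phi=\phi(h+u)$ solves this equation without the last two terms, and $x$ solves it without the last three; both start at $x_0$. Set
\begin{gather*}
M=1+|B(g)|+|B(h)|+\sup_{t\le T}\Big|\int_0^t\sigma(Z_s)\,dB_s\Big|,\qquad\eta=\|u\|+\eps M,\\
I=\int_0^Tp_t\cdot\big(\sigma(Z_t)-\sigma(x_t)\big)\,dB_t .
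\end{gather*}
Since $\sigma$ and $\partial_{\eps}b$ are bounded and $F_t$ is uniformly Lipschitz, Gronwall's lemma gives
\begin{equation}
\sup_t|Z_t-x_t|+\sup_t|\phi_t-x_t|\le K\eta .  \label{close}
\end{equation}
We claim that, almost surely on $A$,
\begin{equation}
\eps^2R\le\frac{1-\delta}{2}\|u\|^2+K\eps M\eta+\eps|I| .  \label{pathwise}
\end{equation}
By (\ref{UR}),
\begin{equation}
\eps^2R=q\cdot(\Pi_lZ_T-a-\eps\hat Y_T)-\langle h,u\rangle-\eps B(h)-\delta^{-1}|\Pi_lZ_T-a|^2,  \label{Rexp}
\end{equation}
so (\ref{close}) gives the crude bound $\eps^2R\le K_1\eta$ for some constant $K_1$. If $\eps M>1$, then $K_1\eta\le K_1\eps M\eta$. If $\|u\|>4K_1$, then $K_1\eta\le\frac14\|u\|\eta\le\frac14\|u\|^2+\eps M\eta$. As $\delta\le\frac12$, (\ref{pathwise}) holds in both cases.

It remains to consider the part of $A$ where $\eps M\le1$ and $\|u\|\le4K_1$. On $A$, the number $\langle g,h+u\rangle+\eps B(g)$ is at distance at least $2$ from $\langle g,h'\rangle$ for every other minimizer $h'$. Since $|\eps B(g)|\le1$, we get $u\in\mathcal{U}_h$, so (\ref{QG}) is available. The difference $\Delta=Z-\phi$ satisfies $|\Delta_t|\le K\eps M+K\int_0^t(1+|\dot u_s|)|\Delta_s|\,ds$, and $\|u\|\le4K_1$, so
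\begin{equation}
\sup_t|\Delta_t|\le K\eps M .  \label{Delta}
\end{equation}
Apply the product rule to $p_t\cdot(\Delta_t-\eps\hat X_t)$. Using $\dot p=-\partial F(x)^{\top}p$, $p_T=(q,0)$, (\ref{lagrange}) and (\ref{hat}), we obtain the almost sure identity
\begin{align*}
q\cdot(\Pi_l\Delta_T-\eps\hat Y_T)={}&p_0\cdot(x_0^{\eps}-x_0-\eps\hat x_0)
+\int_0^Tp_t\cdot\big(F_t(Z_t)-F_t(\phi_t)-\partial F_t(x_t)\Delta_t\big)dt\\
&+\int_0^Tp_t\cdot\big(\sigma(Z_t)-\sigma(\phi_t)\big)du_t\\
&+\int_0^Tp_t\cdot\big(b(\eps,Z_t)-b(0,Z_t)-\eps\,\partial_{\eps}b(0,x_t)\big)dt+\eps B(h)+\eps I .
\end{align*}
By (\ref{close}) and (\ref{Delta}), the first four terms on the right are bounded by constant multiples of $\eps^2$, $\eps M\eta$, $\eps M\|u\|$ and $\eps(\eps+\eta)$ respectively. Since $M\ge1$ and $\eta\ge\eps M$, each is at most $K\eps M\eta$. Moreover,
\[
|\Pi_lZ_T-a|^2\ge\tfrac12|\psi(h+u)-a|^2-|\Delta_T|^2\ge\tfrac12|\psi(h+u)-a|^2-K\eps M\eta .
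\]
Write $\Pi_lZ_T=\psi(h+u)+\Pi_l\Delta_T$ in (\ref{Rexp}) and insert these two estimates. The terms $\eps B(h)$ cancel, and $\eps^2R$ is at most the left side of (\ref{QG}) plus $K\eps M\eta+\eps|I|$. This proves (\ref{pathwise}).

We now take expectations. Let $s^2=\E_{\Q}\|v\|^2<\infty$. Since $\sigma$ is bounded, Doob's inequality gives $\E_{\Q}M^2\le K$, and hence $\E_{\Q}\eta^2\le K\eps^2(1+s)^2$. By It\^o's isometry and (\ref{close}), $\E_{\Q}I^2$ obeys the same bound. The right side of (\ref{pathwise}) is non-negative, so it dominates $\eps^2\Theta/(1+\delta)$ on the whole probability space. Lemma \ref{follmer} and the Cauchy--Schwarz inequality yield
\[
\log\E e^{\Theta}\le\frac{(1+\delta)(1-\delta)}{2}s^2+K(1+s)-\frac{s^2}{2}=K(1+s)-\frac{\delta^2s^2}{2}\le K+\frac{K^2}{2\delta^2}.
\]
Letting $N\to\infty$ finishes the proof.
\end{proof}

\subsection{The Malliavin matrix}

\begin{proof}[Proof of proposition \ref{nondeg}]
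We first obtain a bound that is polynomial in $1/\eps$. In Stratonovich form, the vector fields of (\ref{sde}) are $V_i=\eps\sigma_i$ for $i\ge1$ and $V_0=b(\eps,\cdot)-\frac{\eps^2}{2}\sum_i\partial\sigma_i\,\sigma_i$. By (\ref{H}) and the Jacobi identity, finitely many brackets $[\sigma_{j_1},[\dots,[\sigma_{j_n},\sigma_i]\dots]]$ with $i\ge1$ span $\R^d$ at $x_0$. By continuity they still span, uniformly for small $\eps$, when $\sigma_0$ is replaced by $V_0$ and $x_0$ by $x_0^{\eps}$. Replacing the other $\sigma_i$ by $V_i$ only multiplies each bracket by a power of $\eps$. Hence there are $L$ and $\eps_0\le\min(\frac12,\sqrt T)$ such that $\mathcal{V}_L\ge\eps^{2L}/K$ for $0<\eps\le\eps_0$. Now (M3) at time $\tau=\eps^2$ gives an exponent $\nu$ with
\[
\|\lmin(\Gamma_{\tau}(X^{\eps}))^{-1}\|_{L^r}\le K_r\,\eps^{-\nu}\quad\text{for all }r\ge1 .
\]
The matrix $\Gamma_{\tau}(Z^{\eps})$ is $\Gamma_{\tau}(X^{\eps})$ evaluated at $W+h/\eps$, and it depends on the path only up to time $\tau$. On $[0,\tau]$, the Cameron--Martin density of this shift has second moment
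\[
\exp\Big(\eps^{-2}\int_0^{\eps^2}|\dot h_t|^2dt\Big)\le\exp\Big(\sup_t|\dot h_t|^2\Big).
\]
By the Cauchy--Schwarz inequality, the same polynomial bound therefore holds for $\Gamma_{\tau}(Z^{\eps})$. With $J$ the Jacobian of $Z^{\eps}$, (M1) gives $\gamma^{\eps}=\eps^{-2}\Pi_lJ_T\Gamma_T(Z^{\eps})J_T^{\top}\Pi_l^{\top}$. Since $\Gamma_t$ increases with $t$, we have $\lmin(\gamma^{\eps})\ge|J_T^{-1}|^{-2}\lmin(\Gamma_{\tau}(Z^{\eps}))$, and so
\begin{equation}
\|\lmin(\gamma^{\eps})^{-1}\|_{L^r}\le K_r\,\eps^{-\nu}\quad\text{for all }r\ge1 .  \label{poly}
\end{equation}

To remove the factor $\eps^{-\nu}$, note that $\gamma^0=D\psi(h)D\psi(h)^{*}$ is deterministic, and that $\kappa=\frac12\lmin(\gamma^0)$ is positive. As $U^{\eps}$ is smooth in $\eps$, we have $\gamma^{\eps}-\gamma^0=O(\eps)$ in every $L^n$. By Markov's inequality, $\PP(\lmin(\gamma^{\eps})<\kappa)\le K_n\eps^n$ for all $n$. Together with (\ref{poly}) and the Cauchy--Schwarz inequality, this gives
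\[
\E\big[\lmin(\gamma^{\eps})^{-r}\big]\le\kappa^{-r}+K_{r,n}\,\eps^{n/2-r\nu},
\]
and we choose $n\ge2r\nu$.
\end{proof}

\section{Examples}

We compute the objects of the proof in two examples taken from \cite{DFJV}. Their coefficients are unbounded, so they serve as illustrations only; every formula below can be checked directly.

\subsection{Ornstein--Uhlenbeck process}

Let $d=l=m=1$ and $dY^{\eps}=(\alpha\eps+\beta Y^{\eps})\,dt+\eps\,dW$, $Y_0^{\eps}=\eps\hat y_0$. Put $s^2=\int_0^Te^{2\beta t}dt$. Then $\Lambda(a)=a^2/(2s^2)$ and $q=a/s^2$. The variable $U^{\eps}=U^0$ is Gaussian with mean $\hat Y_T$ and variance $s^2$, and $R^{\eps}=-|U^0|^2/\delta$. So $\rho_h$ is constant and equals the density of $U^0$ at $0$. Formula (\ref{exact}) reads
\[
f^{\eps}(a,T)=\eps^{-1}e^{-a^2/(2s^2\eps^2)}\,e^{a\hat Y_T/(s^2\eps)}\,\frac{e^{-\hat Y_T^2/(2s^2)}}{s\sqrt{2\pi}},
\]
which is the density at $a$ of the normal law with mean $\eps\hat Y_T$ and variance $\eps^2s^2$.

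\subsection{Approach to a focal point}

Let $d=m=2$, $l=1$, $T=1$, $a=1$ and $0\le\theta\le1$. Consider
\[
dX^1=\eps\,dW^1+\eps\theta X^2\,dW^2,\qquad dX^2=\eps\,dW^2,\qquad X_0=0 .
\]
Here $\psi(k)=k_1^1+\frac{\theta}{2}(k_1^2)^2$, the minimizer is $h_t=(t,0)$, and $q=1$. If $u$ has endpoint $(\alpha,\beta)$, the left side of (\ref{QG}) is
\[
\frac{\theta}{2}\beta^2-\frac{1}{2\delta}\Big(\alpha+\frac{\theta}{2}\beta^2\Big)^2 .
\]
Since $\|u\|^2\ge\alpha^2+\beta^2$, with equality for linear $u$, inequality (\ref{QG}) holds for all $u$ exactly when $\delta\le1-\theta$. In the focal case $\theta=1$ there is no admissible $\delta$.

Let $\theta<1$ and $S=\frac{\theta}{2}((W_1^2)^2-1)$. Then $U^{\eps}=W_1^1+\eps S$ and $R^{\eps}=S-|U^{\eps}|^2/\delta$. The bound of proposition \ref{expmoment} holds because $(1+\delta)\theta\le1-\delta^2<1$. Conditioning on $W^2$ gives
\[
\rho_h(\eps)=\frac{1}{\sqrt{2\pi}}\,\E\,e^{S-\eps^2S^2/2},\qquad c_0=\rho_h(0)=\frac{e^{-\theta/2}}{\sqrt{2\pi(1-\theta)}} .
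\]
The constant diverges as $\theta\uparrow1$. This is consistent with the prefactor $\eps^{-3/2}$ found in \cite{DFJV} at $\theta=1$.

\end{document}
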